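\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{notedef*}{Notation and definitions}

\newcommand{\sq}[1]{\langle #1\rangle}
\newcommand{\setof}[2]{\{\,#1\,:\,#2\,\}}
\newcommand{\setmin}{\smallsetminus}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pc}[1]{\ensuremath{\mathrm{PC}(\aleph_0,#1)}}
\newcommand{\cc}[1]{\ensuremath{\mathrm{C}(\aleph_0,#1)}}
\newcommand{\pci}[1]{\ensuremath{\mathrm{PC}(\infty,#1)}}
\newcommand{\cci}[1]{\ensuremath{\mathrm{C}(\infty,#1)}}
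\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{All relations between partial choice and countable choice
for $n$-element sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hall and Shelah proved that partial choice for countable families of
$m$-element sets does not imply full choice for those families in ZF.
We determine exactly which combinations of countable choice, countable
partial choice, and partial choice for arbitrary infinite families of
$n$-element sets are consistent, as $n$ ranges over all positive
integers. The answer is given in terms of finite groups. In
particular, partial choice can hold for all infinite families and all
$n$ while countable choice fails for every $n\ge2$. Moreover, these
partial choice principles never help to derive one countable choice
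principle from others. The proof uses a permutation model whose
filter of subgroups is built from block sequences.
\end{abstract}

\section{Introduction}\label{intro}

For each integer $n\ge1$ we consider three statements.
\begin{itemize}
\setlength{\itemsep}{0ex}
\item \cc{n}: each countably infinite family of $n$-element sets has
a choice function.
\item \pc{n}: each countably infinite family of $n$-element sets has
an infinite subfamily with a choice function.
\item \pci{n}: each infinite family of $n$-element sets has an
infinite subfamily with a choice function.
\end{itemize}
The last is also called $\mathrm C_n^-$. Families may be taken to be
indexed or pairwise disjoint whenever convenient, since $X_i$ can be
replaced by $\{i\}\times X_i$. We assume throughout that ZF is
consistent.

Answering a question from \cite{DHHKR08}, Hall and Shelah \cite{HS08}
showed that \pc{p} does not imply \cc{p} for $p$ prime. The journal
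version \cite{HS13} covers every size $m\ge2$, in a slightly stronger
form that allows partial choice for countable families of sets of any
bounded size. Halbeisen and Tachtsis \cite{HT20} showed that \pci{n}
is strictly stronger than \pc{n} for $n\ge2$. Halbeisen and
Schumacher \cite{HSch} characterized when a Ramsey choice principle
implies partial choice for well-orderable families. For the
\emph{full} choice principles, implications between different sizes
are governed by conditions on finite groups due to Mostowski
\cite{Mos45}, Gauntt \cite{Gauntt} and Truss \cite{Truss73}.

Our main result, Theorem~\ref{theorem:main}, lists all consistent
assignments of truth values to the statements \pc{n}, \cc{n} and
\pci{n}. It therefore settles every implication between Boolean
combinations of them. Two consequences directly strengthen the
theorem of Hall and Shelah.
\begin{itemize}
\setlength{\itemsep}{0ex}
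\item It is consistent that \pci{n} holds for all $n$ while \cc{m}
fails for all $m\ge2$.
\item If \cc{m} follows from some set of statements \cc{n} together
with all the statements \pci{n}, then it follows from that set alone.
\end{itemize}

We use permutation models of ZFA, as presented in \cite{Jech73}, and
the following theorem of Pincus \cite{Pincus72} (see also
\cite[Note 103]{HR98}): \emph{a finite conjunction of injectively
boundable statements that holds in a permutation model is consistent
with ZF.} The injectively boundable statements include those of the
forms
\[
\exists y\,\Psi(y)\qquad\text{and}\qquad
\forall y\,\bigl(\text{$\omega_1$ does not inject into $y$}
\rightarrow\Psi(y)\bigr),
\]
where $\Psi(y)$ is equivalent to its relativization to the iterated
power set $\mathcal P^{\omega+\omega}(y)$. Taking $y$ to be the union
of a disjoint family, we see that the negations of our three
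statements have the first form. The statements themselves, and also
$\forall n\,\pci{n}$, are equivalent to statements of the second
form. Indeed, $\omega_1$ does not inject into a countable union of
finite sets, and an injection of $\omega_1$ into the union of any
family of finite sets yields a choice function on an infinite
subfamily.

Section~\ref{main} states the theorem and constructs the models.
Section~\ref{necessity} shows that no other patterns occur, and
Section~\ref{consequences} derives the criteria for implications.

\section{The main theorem}\label{main}

An action of a group is \emph{fixed-point-free} if no point is fixed
by the whole group. For a finite group $H$, let $S(H)$ be the set of
$n\ge1$ such that $H$ has a fixed-point-free action on $n$ points.
Thus $S(H)$ consists of the nonempty sums of indices of proper
subgroups of $H$, and it is closed under addition. Put
\[
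D(H)=\bigcup_{H'\le H}S(H').
\]
If $H'$ is a quotient of $H$, then $S(H')\subseteq S(H)$. If $H'$ is
a quotient of a subgroup of $H$, then $D(H')\subseteq D(H)$.

\begin{theorem}\label{theorem:main}
For sets $\Sigma_1,\Sigma_2,\Sigma_3$ of positive integers, the
following are equivalent.
\begin{enumerate}
\item[(a)] ZF is consistent with the list of sentences which say, for
each $n\ge1$, that \pc{n} fails if $n\in\Sigma_1$, that \cc{n} fails
if $n\in\Sigma_2$, that \pci{n} fails if $n\in\Sigma_3$, and that
these statements hold otherwise.
\item[(b)] There are finite groups $E,F$ and a set $\HH$ of finite
groups with $E\in\HH$ such that
\[
\Sigma_1=S(E),\qquad \Sigma_2=S(E\times F),\qquad
\Sigma_3=\bigcup_{H\in\HH}D(H).
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof that (b) implies (a)]
By compactness we may assume that $\HH$ is finite, and by Pincus's
theorem it is enough to realize the pattern in a permutation model.
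We work in a model $\MM$ of ZFA with the axiom of choice, the
continuum hypothesis, and a countably infinite set of atoms. Our
group will be a product $G\times\Lambda$.

Let $P=E\times F$, and regard $E$ and $F$ as subgroups of $P$. Let
$G=\bigoplus_{i\in\omega}P$ be the countable group of sequences in
$P$ with all but finitely many terms equal to $1$. (Direct sums of
this kind were used by Gauntt \cite{Gauntt}. The work here lies in
choosing the filter.)

\begin{notedef*}
For $u\in P$ and finite $s\subset\omega$, let $u^s\in G$ have value
$u$ on $s$ and $1$ elsewhere. Let $\eps_k\colon G\to E$ give the
$E$-component of the $k$th term.

A \emph{block sequence} is a sequence
$B=\sq{(I_j,s_j)}_{j\in\omega}$, where $I_j=[k_j,k_{j+1})$ for some
natural numbers $k_0<k_1<\cdots$, and
$\emptyset\ne s_j\subseteq I_j$. It determines an injective
homomorphism
\[
\theta_B\colon G\to G,\qquad
\theta_B\bigl(\sq{(e_j,f_j)}_{j\in\omega}\bigr)
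=\prod_j e_j^{I_j}f_j^{s_j},
\]
whose image we call $G_B$. Write $C\le B$ if, for each block $(I,s)$
of $C$, the set $I$ is a union of some of the $I_j$ and $s$ is a
union of some of the $s_j$. This relation is transitive and implies
$G_C\subseteq G_B$. A \emph{tail} of $B$ is obtained by deleting a
finite initial segment.

A \emph{partial action of degree $n$} is a homomorphism $\varphi$
from a subgroup of $G$ into $\Sym(n)$. It is \emph{controlled on $B$}
if there is $k\in\omega$ such that
\[
\varphi(g)=1\quad\text{whenever}\quad
g\in G_B\cap\Dom\varphi\ \text{ and }\ \eps_k(g)=1.
\]
\end{notedef*}

Suppose $\varphi$ is controlled on $B$. Then it is controlled on
every $C\le B$, and $\varphi[G_B\cap\Dom\varphi]$ is a quotient of a
subgroup of $E$. If also $G_B\subseteq\Dom\varphi$, then
$\varphi[G_B]$ is a quotient of $E$ itself, because $\eps_k[G_B]$ is
either $E$ or trivial.

Fix a nonempty set $\BB$ of block sequences with the following
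properties. It will be constructed in Lemma~\ref{lemma:family}.
\begin{enumerate}
\setlength{\itemsep}{0ex}
\item[($*$1)] $\BB$ is closed under taking tails, and any two of its
members have a common $\le$-lower bound in $\BB$.
\item[($*$2)] For every sequence $\sq{\varphi_i}_{i\in\omega}$ of
partial actions of the same degree, there is $B\in\BB$ such that
$\varphi_i$ is controlled on $B$ for infinitely many $i$.
\end{enumerate}

The second factor comes from Mostowski's ordered model. Let $L$ be a
disjoint union of copies of the rational line, one for each
$H\in\HH$, and write $H_q=H$ when $q$ lies in the copy belonging to
$H$. Identify the set of atoms with the disjoint union of the sets
\[
U_i=\{i\}\times E,\qquad V_i=\{i\}\times F\qquad(i\in\omega),
\qquad W_q=\{q\}\times H_q\qquad(q\in L).
\]
An element $g\in G$ acts on $U_i$ and $V_i$ by left multiplication by
the two components of $g(i)$, and fixes the other atoms. Let
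$\Lambda$ consist of the permutations which fix each $U_i$ and $V_i$
pointwise and act on the remaining atoms by
\[
(q,h)\mapsto(\sigma q,h_qh).
\]
Here $\sigma$ restricts to an order automorphism of each copy of the
rationals, and the $h_q\in H_q$ are arbitrary. We let $\Lambda$ act
on $L$ through $\sigma$. For finite $A\subset L$, let $\Lambda_A$ be
the pointwise stabilizer of $\bigcup_{q\in A}W_q$ in $\Lambda$.

By ($*$1), the groups $G_B\times\Lambda_A$, with $B\in\BB$ and $A$
finite, form a base for a filter of subgroups of $G\times\Lambda$.
If $C$ is a sufficiently late tail of $B$, then $G_C$ fixes any given
atom and commutes with any given element of $G$. Also
$\lambda\Lambda_A\lambda^{-1}=\Lambda_{\lambda A}$. So the filter is
normal and contains the stabilizers of the atoms. Let $\NN$ be the
resulting permutation model.

\begin{lemma}\label{lemma:support}
For each $x\in\NN$ there is a least finite set $\supp(x)\subset L$
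such that $\Lambda_{\supp(x)}$ fixes $x$. We have
$\supp((g,\lambda)x)=\lambda\supp(x)$. If $X\in\NN$ is a finite set,
then $\Lambda_{\supp(X)}$ fixes every element of $X$.
\end{lemma}

\begin{proof}
For the first assertion it suffices to see that $\Lambda_A$ and
$\Lambda_{A'}$ generate $\Lambda_{A\cap A'}$. Each member of
$\Lambda_{A\cap A'}$ is a product of two members, one with all
$h_q=1$ and one with $\sigma=\mathrm{id}$. For the former, apply in
each copy of the rationals the fact that the order automorphisms
fixing $A$ pointwise and those fixing $A'$ pointwise generate those
fixing $A\cap A'$ pointwise \cite[Section 4.5]{Jech73}. The latter is
the product of its part over $L\setmin A$, which lies in $\Lambda_A$,
and its part over $A\setmin A'$, which lies in $\Lambda_{A'}$.

The second assertion follows by conjugation. It implies that
$\bigcup_{x\in X}\supp(x)$ is a finite set invariant under
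$\Lambda_{\supp(X)}$. Points of $L\setmin\supp(X)$ have infinite
orbits under this group, so the union is contained in $\supp(X)$.
\end{proof}

\begin{lemma}\label{lemma:glue}
Let $\XX\in\NN$ be a family of sets, fixed by a group $K$ in the
filter. Let $\YY\subseteq\XX$, where $\YY$ need not be in $\NN$.
Suppose that, for each $X\in\YY$, the stabilizer $K_X$ of $X$ in $K$
fixes an element of $X$. Then $\NN$ contains a choice function on
$\setof{\pi X}{\pi\in K,\ X\in\YY}$.
\end{lemma}

\begin{proof}
In $\MM$, select one $X\in\YY$ from each $K$-orbit that meets $\YY$,
and select $x_X\in X$ fixed by $K_X$. The pairs $(\pi X,\pi x_X)$,
for $\pi\in K$ and selected $X$, form a choice function fixed by $K$.
\end{proof}

We now check that the required statements hold in $\NN$.

\smallskip
\emph{If $n\notin S(P)$, then \cc{n} holds.}
Let $\sq{X_i}_{i\in\omega}\in\NN$ be a sequence of distinct
$n$-element sets, fixed by $G_B\times\Lambda_A$. By
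Lemma~\ref{lemma:support}, $\Lambda_A$ acts trivially on each $X_i$.
Suppose $G_B$ has no fixed point in some $X_i$. Since $G_B\cong G$,
it is generated by normal subgroups isomorphic to $P$. On each
$G_B$-orbit $O\subseteq X_i$, one of these subgroups acts
nontrivially. Its fixed points in $O$ form a proper $G_B$-invariant
subset of $O$, so there are none. Combining these actions of $P$ over
all orbits gives $n\in S(P)$, a contradiction. So
Lemma~\ref{lemma:glue} applies to the whole family.

\smallskip
\emph{If $n\notin S(E)$, then \pc{n} holds.}
Take $X_i$, $B$, $A$ as above. Identify each $X_i$ with $n$ in $\MM$,
and let $\varphi_i$ be the action of $G_B$ on $X_i$. By ($*$1) and
($*$2), there is $C\le B$ in $\BB$ on which $\varphi_i$ is controlled
for infinitely many $i$. For these $i$, the group
$G_C\times\Lambda_A$ acts on $X_i$ through a quotient of $E$, and so
has a fixed point. Apply Lemma~\ref{lemma:glue}.

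\smallskip
\emph{If $n\notin\Sigma_3$, then \pci{n} holds.}
Let $\XX\in\NN$ be an infinite family of $n$-element sets, fixed by
$G_B\times\Lambda_A$.

\textsc{Case 1:} $\supp(X)\subseteq A$ for all $X\in\XX$.

In $\MM$, take distinct $X_i\in\XX$ for $i\in\omega$, and let
$\varphi_i$ be the action on $X_i$ of its stabilizer in $G$. Take
$C\le B$ in $\BB$ on which $\varphi_i$ is controlled for infinitely
many $i$, and put $K=G_C\times\Lambda_A$. Since $\Lambda_A$ fixes
$X_i$ pointwise, $K_{X_i}=(G_C\cap\Dom\varphi_i)\times\Lambda_A$. For
infinitely many $i$ this group acts on $X_i$ through a quotient of a
subgroup of $E$. As $n\notin D(E)$, it then has a fixed point, and
Lemma~\ref{lemma:glue} applies.

\textsc{Case 2:} There are $X\in\XX$ and $q\in\supp(X)\setmin A$.

Take $C\le B$ in $\BB$ such that $G_C$ fixes $X$ pointwise. Put
$A'=(A\cup\supp(X))\setmin\{q\}$ and $K=G_C\times\Lambda_{A'}$. Then
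$K$ fixes $\XX$. The $K$-orbit of $X$ is infinite, because that of
$\supp(X)$ is. Each member of $K_X$ preserves $\supp(X)$, so it fixes
$q$ and acts on $W_q$ by a left multiplication. This gives a
homomorphism $K_X\to H_q$. Its kernel lies in
$G_C\times\Lambda_{\supp(X)}$ and therefore fixes $X$ pointwise. Thus
$K_X$ acts on $X$ through a quotient of a subgroup of $H_q$. As
$n\notin D(H_q)$, Lemma~\ref{lemma:glue} applies with $\YY=\{X\}$.

\smallskip
It remains to exhibit the failures.

\begin{notedef*}
For a finite group $H$, an \emph{$H$-torsor} is a nonempty set $T$
with a free transitive right action of $H$. Given a fixed-point-free
action of $H$ on $n=\{0,\dots,n-1\}$, let $T[n]$ be the set of maps
$\xi\colon T\to n$ satisfying $\xi(th)=h^{-1}\xi(t)$. Evaluation at
any point of $T$ shows that $T[n]$ has $n$ elements. None of them is
a constant map. Hence a group of automorphisms of the torsor that is
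transitive on $T$ fixes no element of $T[n]$.
\end{notedef*}

The sets $U_i$, $U_i\times V_i$ and $W_q$ are torsors for $E$, $P$
and $H_q$ under right multiplication, which commutes with
$G\times\Lambda$. So each of the three families below is fixed by
$G\times\Lambda$ and belongs to $\NN$.

For $n\in S(E)$, consider $\sq{U_i[n]}_{i\in\omega}$. For any block
sequence $B$, the group $G_B$ is transitive on $U_i$ for all
$i\ge k_0$. So it fixes no choice function on an infinite subfamily,
and \pc{n} fails.

For $n\in S(P)$, consider $\sq{(U_i\times V_i)[n]}_{i\in\omega}$. The
group $G_B$ is transitive on $U_i\times V_i$ when $i\in s_0$. So it
fixes no choice function, and \cc{n} fails.

Finally let $n\in S(H')$, where $H'\le H\in\HH$. Consider the
infinite family of all $T[n]$, where $T$ is a right $H'$-orbit in
some $W_q$ with $H_q=H$. Given a finite $A\subset L$, all but
finitely many of these $T$ lie over points $q\notin A$. For such $T$,
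the stabilizer of $T$ in $\Lambda_A$ is transitive on $T$. So
$\Lambda_A$ fixes no choice function on an infinite subfamily, and
\pci{n} fails.
\end{proof}

We still owe the construction of $\BB$. Passing to a convergent
subsequence and then thinning it is an idea taken from the
construction of the ideal in \cite{HS08}. The recursion on block
sequences is patterned on the construction of stable ordered-union
ultrafilters \cite{Blass87}.

\begin{notedef*}
Let $G_{<k}$ be the finite group of those $g\in G$ that are trivial
outside $[0,k)$. We regard a partial action $\varphi$ of degree $n$
as a map from $G$ to the finite set $\Sym(n)\cup\{\bot\}$, with value
$\bot$ off $\Dom\varphi$. A set $R\subseteq\omega$ is \emph{good} for
$\varphi$ if, for all $k<l$ in $R$, $x\in G_{<k}$ and $u\in P$,
\[
xu^{[k,l)}\in\Dom\varphi\quad\Longrightarrow\quad
u^{[k,l)}\in\ker\varphi.
\]
\end{notedef*}

Suppose that $r_0<\dots<r_t$ lie in a good set and $x\in G_{<r_0}$.
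Removing factors one at a time from the right gives
\begin{equation}\label{strip}
g=x\,u_0^{[r_0,r_1)}\cdots u_{t-1}^{[r_{t-1},r_t)}\in\Dom\varphi
\quad\Longrightarrow\quad \varphi(x)=\varphi(g).
\end{equation}

\begin{lemma}\label{lemma:good}
For every partial action $\varphi$, every infinite subset of $\omega$
has an infinite subset that is good for $\varphi$.
\end{lemma}

\begin{proof}
Select elements of the given set in increasing order. After selecting
$k$, shrink the remaining elements to an infinite set of numbers
$l>k$ on which $\varphi(xu^{[k,l)})$ is independent of $l$, for each
of the finitely many pairs $(x,u)\in G_{<k}\times P$. For selected
$k<l$, the map $u\mapsto\varphi(u^{[k,l)})$ now depends only on $k$.
There are finitely many such maps, so it is the same for all $k$ in
some infinite set $R$ of selected numbers.

Let $k<l$ be in $R$, let $x\in G_{<k}$, and suppose
$xu^{[k,l)}\in\Dom\varphi$. Take $m>l$ in $R$. Then
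$\varphi(xu^{[k,m)})=\varphi(xu^{[k,l)})\ne\bot$, so
\[
u^{[l,m)}=\bigl(xu^{[k,l)}\bigr)^{-1}xu^{[k,m)}\in\ker\varphi.
\]
By the choice of $R$, $\varphi(u^{[k,l)})=\varphi(u^{[l,m)})=1$.
\end{proof}

\begin{lemma}\label{lemma:control}
Let $B$ be a block sequence and let $\sq{\varphi_i}_{i\in\omega}$ be
partial actions of degree $n$. There is $C\le B$ such that
$\varphi_i$ is controlled on $C$ for infinitely many $i$.
\end{lemma}

\begin{proof}
We first ignore the requirement $C\le B$. Since $G$ is countable, we
may pass to a subsequence and assume that, for each $g\in G$, the
value $\varphi_i(g)$ is eventually constant. The limit $\varphi$ is
again a partial action, since each instance of the subgroup and
homomorphism conditions involves only finitely many elements of $G$.

Let $R_0$ be infinite and good for $\varphi$. Given $R_j$, let
$k_j<l_j$ be its two least elements. Choose $i_j$, larger than the
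indices chosen before, so that $\varphi_{i_j}$ agrees with $\varphi$
on $G_{<l_j}$. Then choose an infinite
$R_{j+1}\subseteq R_j\setmin\{k_j,l_j\}$ that is good for
$\varphi_{i_j}$. Let $C$ have the blocks
\[
\bigl([k_j,k_{j+1}),\ [k_j,l_j)\bigr)\qquad(j\in\omega).
\]
Each element of $G_C$ is trivial below $k_0$ and is constant on each
interval $[k_j,l_j)$ and each interval $[l_j,k_{j+1})$. On intervals
of the second kind its value lies in $E$.

Fix $j$, and let $g\in G_C\cap\Dom\varphi_{i_j}$ satisfy
$\eps_{l_j}(g)=1$. Then $g$ is trivial on $[l_j,k_{j+1})$. Let $x$
agree with $g$ below $k_{j+1}$ and be trivial elsewhere, so that
$x\in G_{<l_j}$. We obtain
\[
\varphi_{i_j}(g)=\varphi_{i_j}(x)=\varphi(x)=\varphi(1)=1.
\]
The first equality is \eqref{strip} for $R_{j+1}$, which contains
$k_t$ and $l_t$ for all $t>j$. The second holds by the choice of
$i_j$, and shows that $x\in\Dom\varphi$. The third is \eqref{strip}
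for $R_0$. Thus every $\varphi_{i_j}$ is controlled on $C$.

Now let $B=\sq{(I_j,s_j)}_{j\in\omega}$ be given. Apply the preceding
argument to the partial actions $\varphi_i\circ\theta_B$, obtaining
$C'$. Form $C$ by replacing each block $(I,s)$ of $C'$ with
$\bigl(\bigcup_{j\in I}I_j,\ \bigcup_{j\in s}s_j\bigr)$. Then
$C\le B$ and $G_C=\theta_B[G_{C'}]$. Since
$\eps_{\min I_j}\circ\theta_B=\eps_j$, the action $\varphi_i$ is
controlled on $C$ whenever $\varphi_i\circ\theta_B$ is controlled on
$C'$.
\end{proof}

\begin{lemma}\label{lemma:family}
Under the continuum hypothesis there is a nonempty set $\BB$
satisfying \textup{($*$1)} and \textup{($*$2)}.
\end{lemma}

\begin{proof}
Write $C\le^*B$ if some tail of $C$ is $\le B$. In that case
$C\le^*B'$ for every tail $B'$ of $B$, and so $\le^*$ is transitive.

Every sequence $B^0\ge^*B^1\ge^*\cdots$ has a $\le^*$-lower bound. To
see this, pass to tails so that $B^0\ge B^1\ge\cdots$. Choose a block
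$(I^t,s^t)$ of each $B^t$ with $\max I^t<\min I^{t+1}$, and put
$k_t=\min I^t$. For $r\le t$, both $k_t$ and $k_{t+1}$ are left
endpoints of intervals of $B^r$, and $s^t$ is a union of second
components of blocks of $B^r$. Hence
$\sq{([k_t,k_{t+1}),s^t)}_{t\in\omega}$ is a lower bound.

As $G$ is countable, the sequences considered in ($*$2) can be listed
in order type $\omega_1$. We define a $\le^*$-decreasing sequence
$\sq{B_\alpha}_{\alpha<\omega_1}$. At stage $\alpha$, take a
$\le^*$-lower bound $B$ of the countably many earlier terms. By
Lemma~\ref{lemma:control}, choose $B_\alpha\le B$ on which infinitely
many terms of the $\alpha$th sequence are controlled. Let $\BB$
consist of all tails of all the $B_\alpha$. Then ($*$2) holds by
construction. For ($*$1), let $\alpha\le\beta$. Any given tails of
$B_\alpha$ and $B_\beta$ both lie above a sufficiently late tail of
$B_\beta$.
\end{proof}

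\section{No other patterns occur}\label{necessity}

The lemmas of this section are proved in ZF, and the proofs are also
valid in ZFA. They adapt the method of reduction to subgroups used
for full choice in \cite{Mos45,Gauntt,Truss73}.

\begin{notedef*}
Let $\sq{T_i}_{i\in I}$ be a family of $H$-torsors, given together
with their actions, and let $J\subseteq I$. A \emph{splitting on $J$}
assigns a nonempty proper subset of $T_i$ to each $i\in J$. The
family \emph{reduces to $H'\le H$ on $J$} if some function assigns an
$H'$-orbit in $T_i$ to each $i\in J$. These orbits form a family of
$H'$-torsors. Define three classes of finite groups as follows.
\begin{itemize}
\setlength{\itemsep}{0ex}
\item $H\in\KK_1$ if some $\omega$-indexed family of $H$-torsors has
no splitting on any infinite set.
\item $H\in\KK_2$ if some $\omega$-indexed family of $H$-torsors has
no splitting on $\omega$.
\item $H\in\KK_3$ if some family of $H$-torsors with infinite index
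set has no splitting on any infinite set.
\end{itemize}
Each class contains the trivial group, and
$\KK_1\subseteq\KK_2\cap\KK_3$.
\end{notedef*}

\begin{lemma}\label{lemma:reduce}
Let $\sq{T_i}_{i\in I}$ be a family of $H$-torsors.
\begin{enumerate}
\setlength{\itemsep}{0ex}
\item[(1)] If $I$ is infinite, the family reduces on some infinite
set to a group in $\KK_3$. If $I=\omega$, this group can be taken in
$\KK_1$.
\item[(2)] If $I\subseteq\omega$, then $I$ has a finite partition on
each piece of which the family reduces to a group in $\KK_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\sq{Y_i}_{i\in J}$ is a splitting. Fix a linear order of the
subsets of $H$. For $t\in T_i$ put $Q_i(t)=\setof{h}{th\in Y_i}$, and
let $Q_i$ be the least of these sets. Since $Q_i(th)=h^{-1}Q_i(t)$,
the set $\setof{t}{Q_i(t)=Q_i}$ is an orbit of the subgroup
$\setof{h}{hQ_i=Q_i}$. This subgroup is proper, because
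$\emptyset\ne Q_i\ne H$. Sorting the indices by $Q_i$, we obtain a
finite partition of $J$ on each piece of which the family reduces to
a proper subgroup.

For (1), take a subgroup of least order to which the family reduces
on an infinite set. By the previous paragraph, the reduced family has
no splitting on an infinite set.

For (2), use induction on $|H|$. There is nothing to do if
$H\in\KK_2$. If $I$ is finite, the family reduces to the trivial
group. In the remaining case it has a splitting on $I$, and we apply
the induction hypothesis on each piece of the partition above.
\end{proof}

\begin{lemma}\label{lemma:failure}
\pc{n} fails if and only if $n\in S(H)$ for some $H\in\KK_1$. The
same holds for \cc{n} with $\KK_2$, and for \pci{n} with $\KK_3$. In
each case $H$ can be taken to be a subgroup of $\Sym(n)$.
\end{lemma}

\begin{proof}
Suppose $H$ has a fixed-point-free action on $n$. Each $\xi\in T[n]$
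is nonconstant, so the set on which it takes its least value is a
nonempty proper subset of $T$. A choice function for
$\sq{T_i[n]}_{i\in J}$ thus gives a splitting on $J$. This proves the
three ``if'' statements.

Conversely, given $n$-element sets $X_i$, let $T_i$ be the
$\Sym(n)$-torsor of bijections $n\to X_i$. Suppose this family
reduces on $J$ to a subgroup fixing some $x<n$. Then $t(x)$ is the
same for all $t$ in the orbit assigned to $i$, and this defines a
choice function on $J$. By Lemma~\ref{lemma:reduce}, each of the
three principles therefore holds unless its class contains a
fixed-point-free subgroup of $\Sym(n)$.
\end{proof}

\begin{lemma}\label{lemma:closure}
Any two groups in $\KK_1$ are quotients of a single group in $\KK_1$
that is a subgroup of their product. The class $\KK_2$ is closed
under finite products, and $\KK_3$ is closed under subgroups.
\end{lemma}

\begin{proof}
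Let $\sq{T_i}$ and $\sq{T'_i}$ witness $H,H'\in\KK_1$. The family
$\sq{T_i\times T'_i}$ reduces on an infinite set $J$ to some
$K\le H\times H'$ in $\KK_1$. If $K$ did not project onto $H$, the
projections of the assigned orbits would be a splitting of $\sq{T_i}$
on $J$. Likewise $K$ projects onto $H'$.

Next let $\sq{T_i}$ and $\sq{T'_j}$ witness $H,H'\in\KK_2$. Suppose
$\sq{Y_{ij}}$ is a splitting of $\sq{T_i\times T'_j}$ on the
countable set $\omega\times\omega$. If for every $i$ some $Y_{ij}$
has the form $Y\times T'_j$, then using the least such $j$ splits
$\sq{T_i}$ on $\omega$. Otherwise, fix an $i$ for which there is no
such $j$, and linearly order $T_i$. For each $j$ there is a least
$t\in T_i$ such that $\setof{t'}{(t,t')\in Y_{ij}}$ is a nonempty
proper subset of $T'_j$. This splits $\sq{T'_j}$ on $\omega$. Both
cases are impossible, so $H\times H'\in\KK_2$.

Finally let $\sq{T_i}_{i\in I}$ witness $H\in\KK_3$, and let
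$H'\le H$. Consider all $H'$-orbits $O\subseteq T_i$, indexed by the
pairs $(i,O)$. A splitting on an infinite set of pairs involves
infinitely many $i$. For each such $i$, the union of the assigned
subsets of $T_i$ is nonempty and proper. This contradicts the choice
of $\sq{T_i}$, so $H'\in\KK_3$.
\end{proof}

\begin{proof}[Proof that (a) implies (b) in Theorem~\ref{theorem:main}]
Take a model of the theory in (a), and from now on let $\KK_r$ denote
the set of standard finite groups, up to isomorphism, which the model
places in its $r$th class. The preceding two lemmas remain true for
these sets and standard $n$, since the groups they produce are
subgroups of standard finite groups. Hence
\[
\Sigma_r=\bigcup_{H\in\KK_r}S(H)\qquad(r=1,2,3).
\]
For $r=1,2$, Lemma~\ref{lemma:closure} shows that each finite subset
of $\Sigma_r$ lies in $S(H)$ for a single $H\in\KK_r$. In particular
$\Sigma_r$ is closed under addition. An additively closed set of
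positive integers is finitely generated: if it is nonempty with least
element $d$, take its least member in each residue class modulo $d$
that it meets. So $\Sigma_1=S(E)$ and $\Sigma_2=S(F)$ for some
$E\in\KK_1$ and $F\in\KK_2$. Since $E\times F\in\KK_2$, also
$\Sigma_2=S(E\times F)$. Finally, $\HH=\KK_3$ contains $E$ and is
closed under subgroups, so $\Sigma_3=\bigcup_{H\in\HH}D(H)$.
\end{proof}

\section{Consequences of the main theorem}\label{consequences}

\begin{cor}\label{cor:all}
ZF is consistent with
$\forall n\,\pci{n}\wedge\forall m\ge2\ \lnot\cc{m}$.
\end{cor}

\begin{proof}
Use the model $\NN$ with $E=1$, $\HH=\{1\}$, and $F$ cyclic of order
$6$. It satisfies $\forall n\,\pci{n}$, $\lnot\cc{2}$ and
$\lnot\cc{3}$, and Pincus's theorem transfers this conjunction to ZF.
By Lemmas~\ref{lemma:failure} and~\ref{lemma:closure}, ZF proves that
the set of $m$ for which \cc{m} fails is closed under addition.
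\end{proof}

Here partial choice cannot be extended to families of finite sets of
unbounded size, even countable ones. As is well known, choosing from
infinitely many of the products $\prod_{i\le k}X_i$ produces a choice
function for $\sq{X_i}_{i\in\omega}$.

\begin{cor}\label{cor:implications}
Let $Z_1,Z_2,Z_3$ be sets of positive integers. Let $\Gamma$ be ZF
together with \pc{n} for $n\in Z_1$, \cc{n} for $n\in Z_2$, and
\pci{n} for $n\in Z_3$. Fix $m\ge2$, and let $H$ range over the
fixed-point-free subgroups of $\Sym(m)$.
\begin{enumerate}
\setlength{\itemsep}{0ex}
\item[(1)] $\Gamma\vdash\cc{m}$ if and only if $S(H)$ meets $Z_2$ for
every $H$.
\item[(2)] $\Gamma\vdash\pc{m}$ if and only if, for every $H$, either
$S(H)$ meets $Z_1\cup Z_2$ or $D(H)$ meets $Z_3$.
\item[(3)] $\Gamma\vdash\pci{m}$ if and only if $D(H)$ meets $Z_3$
for every $H$.
\end{enumerate}
\end{cor}

\begin{proof}
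If $H$ violates the condition, Theorem~\ref{theorem:main} gives a
countermodel, with $(E,F,\HH)$ equal to $(1,H,\{1\})$, $(H,1,\{H\})$
or $(1,1,\{1,H\})$, respectively. Conversely, the pattern in any
countermodel is described by some $(E,F,\HH)$. In the three cases
there is a fixed-point-free action on $m$ of $E\times F$, of $E$, or
of a subgroup of a member of $\HH$. The image of this action in
$\Sym(m)$ violates the condition.
\end{proof}

When $Z_1=Z_3=\emptyset$, part (1) is the classical criterion (see
\cite{Gauntt,Truss73}). What is new in (1) is that $Z_1$ and $Z_3$
make no difference. For example, for $m\ge5$ the alternating group
$A_m$ has no proper subgroup of index less than $m$. So \cc{m} does
not follow even from all the \pci{n} together with \cc{n} for all
$n<m$.

Theorem~\ref{theorem:main} does not address \cci{n}, the axiom of
choice for arbitrary families of $n$-element sets. Partial choice
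gives no help toward \cc{m} in the presence of these axioms either.
We prove this last statement only for ZFA.

\begin{prop}
Let $\Delta$ be a set of statements of the forms \cc{n} and \cci{n}.
If $\mathrm{ZFA}+\Delta+\forall n\,\pci{n}$ proves \cc{m}, then so
does $\mathrm{ZFA}+\Delta$.
\end{prop}

\begin{proof}
In a model of $\mathrm{ZFA}+\Delta+\lnot\cc{m}$, take $F\le\Sym(m)$
in $\KK_2$ with $m\in S(F)$. Then $\Delta$ contains no \cc{n} with
$n\in S(F)$. Suppose $n=p_1+\dots+p_t$, where the $p_i$ are primes
dividing $|F|$, not necessarily distinct. The group $F^t\in\KK_2$ has
a subgroup $H\cong\prod_i\mathbb Z/p_i\mathbb Z$, and $n\in S(H)$.
Given a family of $F^t$-torsors, \cci{n} would choose from $O[n]$ for
every $H$-orbit $O$ in each of them. This would split all these
orbits, and hence the torsors. So $\Delta$ contains no \cci{n} with
$n$ of this form.

Now form $\NN$ from this $F$, with $E=1$ and $\HH=\{1\}$. It
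satisfies $\forall n\,\pci{n}$, $\lnot\cc{m}$, and each \cc{n} in
$\Delta$. If $(g,\lambda)$ fixes a finite set $X\in\NN$, then
$\lambda$ preserves the finite ordered set $\supp(X)$. So
$\lambda\in\Lambda_{\supp(X)}$, and $\lambda$ fixes $X$ pointwise.
The group induced on $X$ by its stabilizer therefore has exponent
dividing $|F|$. If it has no fixed point, each of its orbits has size
divisible by a prime factor of $|F|$, so $|X|$ is a sum of such
primes. By Lemma~\ref{lemma:glue}, each \cci{n} in $\Delta$ holds in
$\NN$ as well.
\end{proof}

\end{document}
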